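\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\iet}{\mathcal G}
\newcommand{\ietf}{\overline{\mathcal G}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Fix}{\mathrm{Fix}}

\title[A short proof of uniform perfectness for FIET]{A short proof of uniform perfectness for Interval Exchange Transformations with Flips.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ietf$ be the group of Interval Exchange Transformations with flips. Guelman and Liousse proved that each of its elements is a product of $6$ commutators. We give a short self-contained proof that $2$ are enough, by writing each element as the product of a map of finite order and an involution. The same argument lowers their bound on the involution length from $12$ to $3$, and their conditional bound for the group without flips from $5$ to $2$. An appendix refines it to show that every element of $\ietf$ is a commutator.
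\end{abstract}

\maketitle

\section{Introduction.}

Let $I=[0,1)$. An \textbf{interval exchange transformation with flips (FIET)} is a bijection of $I$ which, once finitely many points are removed, acts on each remaining open interval as a translation or a reflection. We identify two FIET that differ at only finitely many points, and we write $\ietf$ for the resulting group. The elements that use no reflection form the subgroup $\iet$ of \textbf{interval exchange transformations (IET)}.

Arnoux showed that $\ietf$ is simple (see the appendix of \cite{GLA}). The group $\iet$ is not perfect, but $[\iet,\iet]$ is simple, by work of Arnoux--Fathi, Sah and Vorobets (see \cite{Vo}). One may then ask how many commutators $[a,b]=aba^{-1}b^{-1}$ are needed to write an element.

\begin{defi}
For a group $G$, let $c(G)$ be the supremum, over $g\in[G,G]$, of the \textbf{commutator length} of $g$, that is, of the smallest number of commutators with product $g$. When $c(G)<\infty$, the group $G$ is called \textbf{uniformly perfect}.
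\end{defi}

Guelman and Liousse \cite{GL} proved that $c(\ietf)\le 6$, and that $c(\iet)\le5$ if $\iet$ is uniformly perfect. In an appendix they also wrote every FIET as a product of $12$ involutions. To our knowledge these bounds have not been improved since. We obtain the following statements, in which the identity counts as an involution.

\begin{theo}\label{main}
Every element of $\ietf$ is the product of an element of finite order and an involution. It is therefore a product of $2$ commutators, and also a product of $3$ involutions. In particular $c(\ietf)\le 2$.
\end{theo}

\begin{theo}\label{cond}
Either $c(\iet)\le 2$ or $c(\iet)=\infty$.
\end{theo}

The proof in \cite{GL} removes the flips and approximates the remaining IET by a rational one. It then corrects the error by periodic rotations, to reach a map with small support and a controlled number of discontinuities, and finally iterates a criterion of Dennis and Vaserstein \cite{DV}.

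We keep the idea of shrinking the support while controlling the discontinuities, but we get both from a first return map. If $f$ exchanges $m$ intervals, its return map to a suitable small set $Y$ is a product of $24m$ involutions, \emph{however small $Y$ is}. We take $Y$ so small that $24m$ consecutive iterates of $Y$ are disjoint, and we put one involution on each iterate. Together they form a single involution $s$, which cancels the return map, so that $fs$ has finite order. There is no approximation and no iterated criterion, and flips need no separate treatment. The proof of Theorem \ref{main} quotes no other result.

Spreading the factors of a return map along a tower is an idea of Ryzhikov \cite{Ry}, who used it to write an ergodic automorphism as a product of three involutions. We follow the form given to it by Bezuglyi and Medynets for Cantor minimal systems (\cite{BM}, Lemma 4.11); the displacement argument of \cite{BIP} is a close relative. In \cite{BM} the trick improves a uniform bound that has already been proved by other means. Our observation is that for interval exchanges no such prior bound is needed: counting the intervals of the return map replaces it. The three lemmas of Sections 2 and 3 are known in substance, and we include their proofs.

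Theorem \ref{main} is proved in Section 5 and Theorem \ref{cond} in Section 6. The appendix, on which nothing else depends, shows that in fact $c(\ietf)=1$.

\section{Preliminaries.}

\subsection{Doubling the points.}
To avoid exceptional finite sets, we use the classical device of doubling points (compare \cite{Ke}). Let
$$X=\{x^+ : 0\le x<1\}\cup\{x^- : 0<x\le 1\},$$
ordered by $x^-<x^+<y^-$ for $x<y$. From now on an \textbf{interval} is a set $[a^+,b^-]\subset X$ with $a<b$. Its \textbf{length} is $b-a$, its \textbf{ends} are $a^+$ and $b^-$, and its other points form its \textbf{interior}. A \textbf{figure} is a finite union of intervals, and its \textbf{components} are the maximal intervals it contains. Unions, intersections and complements of figures are figures.

An \textbf{isometry} between intervals is a translation $x^\pm\mapsto(t+x)^\pm$ or a reflection $x^\pm\mapsto (t-x)^\mp$. Taking one-sided limits identifies $\ietf$ with the group of bijections $f$ of $X$ that are isometries on each interval of some finite partition. We call these intervals the \textbf{pieces} of $f$. An isometry with a fixed point in $X$ is the identity, so the fixed point set $\Fix(f)$ is a figure.

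For a figure $Y$, let $\ietf_Y$ and $\iet_Y$ be the subgroups of $\ietf$ and $\iet$ whose elements fix every point outside $Y$. Sliding the components of $Y$ together identifies them with the corresponding groups of an interval.

\subsection{First return maps.}
The next lemma is standard (see \cite{CFS}, Chapter 5). What matters for us is that the bound does not depend on the length of $Y$.

\begin{lemm}\label{return}
Let $f\in\ietf$ have $m$ pieces and let $Y$ be a union of $r$ disjoint intervals. Every point of $Y$ returns to $Y$, and the return times are bounded. The first return map $f_Y$, extended by the identity, belongs to $\ietf_Y$ and has at most $4(m+r)$ pieces in $Y$.
\end{lemm}

\begin{proof}
Let $E$ be the set of ends of the $m$ pieces and of the $r$ intervals. Mark the points of $E\cap Y$. For each $e\in E$, mark also the first point of the sequence $f^{-1}e,f^{-2}e,\dots$ that lies in $Y$, if there is one. Cutting $Y$ at the marked points gives at most $4(m+r)$ intervals, none with a marked point in its interior. Let $K$ be one of them.

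Suppose that $f^n$ is an isometry on $K$ and that $f^jK\cap Y=\emptyset$ for $0<j<n$; this holds for $n=0$. The interior of $f^nK$ misses $E$, since otherwise the interior of $K$ would contain a marked point. Hence $f^nK$ lies in one piece of $f$, and it is either contained in $Y$ or disjoint from $Y$. We can therefore go on until $f^nK\subset Y$ for some $n\geq1$. This must happen, for otherwise the $f^nK$ would be infinitely many disjoint intervals of the same length.

So the return time is constant on $K$ and $f_Y$ is an isometry on $K$. Finally $f_Y$ is injective because $f$ is, and it maps $Y$ onto $Y$ because it preserves length.
\end{proof}

\section{Commutators and involutions in $\ietf$.}

\subsection{Sorting by reflections.}
The following is the usual way to sort a stack of burnt pancakes \cite{GP}.

\begin{lemm}\label{sort}
If $g\in\ietf_Y$ has at most $n$ pieces in $Y$, then $g$ is a product of $2n$ involutions of $\ietf_Y$.
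\end{lemm}

\begin{proof}
We may assume that $Y$ is an interval. Let $K$ be its rightmost piece. The interval from the left end of $gK$ to the right end of $Y$ is a union of images of pieces, and its reflection carries $gK$ onto $K$. Compose $g$ with this reflection and then, if necessary, with the reflection of $K$. The result is the identity on $K$ and an isometry on each other piece, so induction applies to $Y\setminus K$.
\end{proof}

\subsection{Elements of finite order.}
For IET the next lemma is in \cite{GL}. The proof by halving is that of \cite{BM}, Remark 4.1.

\begin{lemm}\label{finite}
An element $p$ of finite order in $\ietf$ [resp. $\iet$] is a commutator, and a product of two involutions, in $\ietf$ [resp. $\iet$].
\end{lemm}

\begin{proof}
Partition $X$ into finitely many intervals on which all powers of $p$ are isometries. On each of them the period is constant, and the points $y$ with $y\le p^jy$ for all $j$ form an interval or the empty set. The union $B$ of these smaller intervals meets each orbit exactly once. Let $\tau:B\to B$ exchange the two halves of each of them by translations, and set
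$$h(p^iy)=p^{-i}\tau y\qquad (y\in B,\ i\in\mathbb Z).$$
This is well defined because $y$ and $\tau y$ have the same period. We have $h^2=\id$ and $hph=p^{-1}$, so $p=(ph)h$ is a product of two involutions.

Let $A$ be the union of the orbits of the left halves, and let $a$ be equal to $p$ on $A$ and to the identity elsewhere. As $h$ exchanges $A$ and $X\setminus A$, the map $ha^{-1}h^{-1}$ is the identity on $A$ and equals $p$ elsewhere. Thus $p=[a,h]$. If $p\in\iet$, then $a,h\in\iet$.
\end{proof}

\section{The adapted Ryzhikov argument.}

\subsection{The tower.}\label{base}
Let $f\in\ietf$ have $m$ pieces, and let $D$ be the set of their $2m$ ends. Choose points $y_1,\dots,y_r$ of $D$, one in each infinite $f$-orbit that meets $D$. Thus $0\le r\le 2m$. For small $\epsilon>0$, let $Y=Y(\epsilon)$ be the union of the $r$ intervals of length $\epsilon$ that have $y_1,\dots,y_r$ as ends. By Lemma \ref{return},
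\begin{equation}\label{count}
f_Y \text{ and } f_Y^{-1} \text{ have at most } 12m \text{ pieces in } Y, \text{ whatever } \epsilon \text{ is.}
\end{equation}

Fix $k\ge1$. The points $f^iy_j$, for $0\le i<k$ and $1\le j\le r$, are distinct. When $\epsilon$ is small, $f^i$ maps the $j$-th interval of $Y$ onto the interval of length $\epsilon$ that has $f^iy_j$ as an end. Hence, for all small enough $\epsilon$,
\begin{equation}\label{levels}
\text{the \textbf{levels} } Y,\ fY,\ \dots,\ f^{k-1}Y \text{ are pairwise disjoint.}
\end{equation}

\subsection{Closing all the orbits.}

\begin{prop}\label{close}
Assume \eqref{levels}, and let $f_Y^{-1}=g_{k-1}\cdots g_1g_0$ with $g_i\in\ietf_Y$. Put
$$s=\prod_{i=0}^{k-1}f^ig_if^{-i},$$
where the factors are supported in distinct levels. Then $p=fs$ has finite order.
\end{prop}

\begin{proof}
\emph{Orbits that meet $Y$.} Let $y\in Y$, let $z=f_Y^{-1}y$, and let $n\ge k$ be the return time of $z$ under $f$. On the level $f^iY$ we have $p=f^{i+1}g_if^{-i}$. Therefore
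$$p^iy=f^ig_{i-1}\cdots g_0\,y\quad (1\le i\le k),\qquad\text{and in particular}\quad p^ky=f^kz.$$
For $k\le j<n$ the point $f^jz$ lies in no level, because $f^jz\in f^iY$ would give the earlier return $f^{j-i}z\in Y$. So $p$ agrees with $f$ at these points, and $p^ny=f^nz=y$. Since return times are bounded, $Z=\bigcup_{j\in\mathbb Z}p^jY$ is a $p$-invariant figure on which $p$ has finite order.

\smallskip
\emph{The other orbits.} The set $Z$ contains each level $f^iY=p^iY$. Hence $p=f$ on $X\setminus Z$, and this figure is $f$-invariant. It contains no $y_j$, so all points of $D\setminus Z$ are $f$-periodic. Let $N\geq1$ be a common multiple of their periods. It remains to see that $f$ has finite order on the invariant figure
$$W=X\setminus\bigl(Z\cup\Fix(f^N)\bigr).$$
As $W$ misses $D$, each component of $W$ lies in one piece of $f$, and is thus mapped isometrically into a component. Since $fW=W$, the map $f$ permutes these finitely many intervals. Some power of $f$ then maps each of them isometrically onto itself, and the square of that power is the identity on $W$.
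\end{proof}

\section{Two commutators suffice in $\ietf$.}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\ietf$ have $m$ pieces. Set $k=24m$ and choose $\epsilon$ so that \eqref{levels} holds. By \eqref{count} and Lemma \ref{sort}, we have $f_Y^{-1}=g_{k-1}\cdots g_0$ with involutions $g_i\in\ietf_Y$. The map $s$ of Proposition \ref{close} is a product of involutions with disjoint supports, so it is an involution. Thus $f=ps$, with $p$ of finite order.

By Lemma \ref{finite}, both $p$ and $s$ are commutators, and $p$ is a product of two involutions.
\end{proof}

\section{A condition for uniform perfectness of $\iet$.}

We use one outside result, Theorem 1.1 of \cite{Vo}: \emph{an IET of an interval $J$ belongs to $[\iet_J,\iet_J]$ if and only if $\sum_i\lambda_i\otimes t_i=0$ in $\mathbb R\otimes_{\mathbb Q}\mathbb R$, where the $\lambda_i$ are the lengths of its pieces and the $t_i$ are their translations.} Pieces that are fixed contribute nothing to this sum. Hence $\iet_Y\cap[\iet,\iet]=[\iet_Y,\iet_Y]$ when $Y$ is an interval, as noted in \cite{GL}. By conjugation the same holds for every figure $Y$.

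The following statement contains Theorem \ref{cond}. It also covers both sufficient conditions of \cite{GL} (Theorems 3 and 4 there), where one fixes either the number of pieces or the arithmetic.

\begin{theo}\label{strong}
Suppose that, for every integer $n$ and every finitely generated subgroup $\Lambda$ of $\mathbb R$, the commutator length in $\iet$ is bounded on the elements of $[\iet,\iet]$ that have at most $n$ pieces, all with lengths in $\Lambda$. Then $c(\iet)\le2$.
\end{theo}

\begin{proof}
Let $f\in[\iet,\iet]$ have $m$ pieces, and let $\Delta\ni1$ be the group generated by their lengths. Take $Y=Y(1/q)$ as in Section \ref{base}, with $q$ a large integer. Proposition \ref{close} with $k=1$ shows that $ff_Y^{-1}$ has finite order, so it is a commutator in $\iet$ by Lemma \ref{finite}. If $r=0$, this element is $f$ and we are done. Otherwise we get $f_Y^{-1}\in\iet_Y\cap[\iet,\iet]=[\iet_Y,\iet_Y]$.

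The translations of $f$ lie in $\Delta$, so the cuts made in Lemma \ref{return} are at points of $\Delta+\frac1q\mathbb Z$. Slide the components of $Y$ together and rescale by $q/r$. This identifies $\iet_Y$ with $\iet$, and it turns $f_Y^{-1}$ into an element of $[\iet,\iet]$ with at most $12m$ pieces, all with lengths in $\frac1r\Delta$. By hypothesis there is a $k$, independent of $q$, such that
$$f_Y^{-1}=[a_{k-1},b_{k-1}]\cdots[a_0,b_0]\qquad\text{with } a_i,b_i\in\iet_Y.$$
Now take $q$ so large that \eqref{levels} holds, and apply Proposition \ref{close} with $g_i=[a_i,b_i]$. The levels being disjoint,
$$s=\Bigl[\,\prod_i f^ia_if^{-i},\ \prod_i f^ib_if^{-i}\Bigr].$$
By Lemma \ref{finite}, $f=ps^{-1}$ is a product of two commutators in $\iet$.
\end{proof}

\appendix
\section{Note on single commutators.}

\begin{theo}\label{one}
Every element of $\ietf$ is a commutator.
\end{theo}

Say that two elements $u,v\in\ietf$ of finite order have the \textbf{same type} if, for every $n$, their sets of points of least period $n$ have equal length. They are then conjugate. Indeed, by the proof of Lemma \ref{finite} these two sets have fundamental domains $B$ and $B'$ that are figures, necessarily of equal length. Choose a piecewise translation $\phi$ from $B$ onto $B'$, and send $u^iy$ to $v^i\phi y$ for $y\in B$. Since $u^{-1}$ has the same type as $u$, it follows that \emph{the product of two elements of the same type is a commutator}.

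\begin{proof}[Proof of Theorem \ref{one}]
Keep $k=24m$, but take $\epsilon$ so small that the $2k+1$ levels $Y,\dots,f^{2k}Y$ are disjoint. Write $f_Y^{-1}=g_{k-1}\cdots g_0$ with involutions $g_i\in\ietf_Y$. Choose an involution $\rho\in\ietf_Y$ whose support has as length the average of the lengths of the supports of $g_0,\dots,g_{k-1}$. Put $g_k=\id$ and $g_{k+1}=\dots=g_{2k}=\rho$. As $k$ is even, $g_{2k}\cdots g_0=f_Y^{-1}$.

Proposition \ref{close} now gives $f=ps_-s_+$, with $p$ of finite order. Here $s_-$ and $s_+$ are involutions whose supports have equal length and lie in the levels $0,\dots,k-1$ and $k+1,\dots,2k$ respectively. The proof of that proposition shows that each $p$-orbit in $Z$ meets $Y$ exactly once and has at least $2k+1$ points, and that the $i$-th level is $p^iY$.

Cut $Y$ into finitely many intervals on which the period under $p$ is constant. Let $Y'$ be the union of their left halves and $Y''$ that of their right halves. If $y\in Y$ has period $n$, label $p^iy$ by $i\in\mathbb Z/n\mathbb Z$, and define $u$ and $v$ on this orbit as the cycles
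$$\begin{array}{lll}
u=(0,1,\dots,k), & v=(k,k+1,\dots,n-1) & \text{if } y\in Y',\\[2pt]
u=(2k+1-n,\dots,k-1,k),\quad & v=(k,k+1,\dots,2k) & \text{if } y\in Y''.
\end{array}$$
In both cases $uv=p$. The lengths of the two cycles are $(k+1,n-k)$ in the first case and $(n-k,k+1)$ in the second. On $X\setminus Z$, let $u$ and $v$ be the two factors $a$ and $ha^{-1}h^{-1}$ that the proof of Lemma \ref{finite} gives for the restriction of $p$.

Then $p=uv$, and $u,v\in\ietf$ are elements of finite order of the same type. Moreover $u$ is the identity on the support of $s_+$, and $v$ is the identity on the support of $s_-$. So $s_+u$ and $vs_-$ also have finite order and the same type. Their product is a commutator, and $f=uvs_-s_+$ is conjugate to it.
\end{proof}

\begin{thebibliography}{GLA21}

\bibitem[BIP08]{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008), 221--250.

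\bibitem[BM08]{BM} S. Bezuglyi and K. Medynets, \emph{Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems}, Colloq. Math. 110 (2008), 409--429. Numbering as in arXiv:math/0611173.

\bibitem[CFS82]{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem[DV89]{DV} R. K. Dennis and L. N. Vaserstein, \emph{Commutators in linear groups}, K-Theory 2 (1989), 761--767.

\bibitem[GL22]{GL} N. Guelman and I. Liousse, \emph{Uniform perfectness for Interval Exchange Transformations with or without Flips}, Ann. Inst. Fourier 72 (2022), no. 4, 1477--1501. Numbering and appendix as in arXiv:1910.08923.

\bibitem[GLA21]{GLA} N. Guelman and I. Liousse, with an appendix by P. Arnoux, \emph{Uniform simplicity for subgroups of piecewise continuous bijections of the unit interval}, arXiv:2109.05706.

\bibitem[GP79]{GP} W. H. Gates and C. H. Papadimitriou, \emph{Bounds for sorting by prefix reversal}, Discrete Math. 27 (1979), 47--57.

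\bibitem[Kea75]{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

\bibitem[Ryz85]{Ry} V. V. Ryzhikov, \emph{Representation of transformations preserving the Lebesgue measure in the form of periodic transformations}, Mat. Zametki 38 (1985), no. 6, 860--865; Math. Notes 38 (1985), 978--981.

\bibitem[Vor17]{Vo} Ya. Vorobets, \emph{On the commutator group of the group of interval exchange transformations}, Proc. Steklov Inst. Math. 297 (2017), 285--296. Numbering as in arXiv:1109.1352.

\end{thebibliography}

\end{document}
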